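# Full Duplex Has No Capacity Gain in Dense Poisson Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A full-duplex (FD) radio can double the rate of an isolated link. In a Poisson network that uses ALOHA and treats interference as noise, the gain of ideal FD over half duplex (HD) at the optimal density lies between $1$ and $2\alpha/(\alpha+2)$, where $\alpha$ is the path loss exponent. We determine this gain when all schedules, power controls, codes and decoders are allowed. The links are single-hop, the encoders use no feedback, and the Rayleigh block fading is known at the receivers only. The gain is then exactly $1$, for every $\alpha>2$, every signal-to-noise ratio and every level of self-interference cancellation. The proof has two parts. First, the Shannon capacity per unit area is bounded uniformly in both power and density. Second, a sufficiently dense HD network can reproduce any FD code with one extra stage of interference cancellation. It also follows that HD ALOHA is within a constant factor of capacity.

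## I. Introduction

Self-interference cancellation lets a radio transmit and receive in the same band [2]. In a network, however, a link that runs in both directions also interferes from both ends. Whether FD is worthwhile therefore depends on how the network handles interference.

Tong and Haenggi [1] studied this question for a Poisson network under ALOHA. They defined the throughput gain as the ratio of the FD and HD throughputs, each maximized over the link density. With perfect cancellation it lies between $1$ and $2\alpha/(\alpha+2)$. They suggested that better medium access or interference management might raise it. Later and concurrent analyses treat carrier sensing [3], [4] and asynchronous ALOHA [5], and also find gains below $2$. These results concern particular protocols or interference models. With global channel knowledge at the transmitters, FD does increase the degrees of freedom [6].

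Without such knowledge, the obstacle to a protocol-independent answer is the converse. Transmission capacity analyses fix the receiver [7]. Baccelli, El Gamal and Tse [8] allow optimal decoding but restrict the codes, essentially to Gaussian ones. The saturation results of [9], [10] rely on the receivers not knowing the fading. For coherent receivers and arbitrary codes, the aligned image sets method [11] determines the degrees of freedom. Its error terms grow with the power and the number of users, so it does not bound the capacity per unit area.

In this paper we answer the question of [1] in the Shannon sense. Let $C^{\rm FD}(\lambda,P)$ and $C^{\rm HD}(\lambda,P)$ be the capacities per unit area at link density $\lambda$, link distance $R$ and signal-to-noise ratio (SNR) $P$. Our main result, Theorem 7, states that

$$\lim_{\lambda\to\infty}C^{\rm FD}(\lambda,P)=\lim_{\lambda\to\infty}C^{\rm HD}(\lambda,P)\le \frac{c}{R^2},\qquad 0<P\le\infty .$$

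Both capacities increase with $\lambda$, so the optimized gain is $1$. To achieve it, we replace each FD link by two adjacent HD links pointing in opposite directions. Self-interference then becomes an external signal strong enough to be decoded. This requires a higher density, so it would say nothing about the ratio if the capacity grew without bound. Most of the work goes into excluding that possibility (Theorem 4).

Several ingredients have precedents. Decoding very strong interference goes back to Carleial [12]. Two HD nodes imitate an FD relay in [13] and, over a wired connection, an FD base station in [14]. Our entropy estimate compares two independent codewords, as in [11] and in Reeves' study of Gaussian projections [15]. Decomposing a distribution into regular pieces at a cost in mutual information is in the spirit of Eldan [16].

## II. Network Model

We use the geometry of [1]. Each point of a Poisson point process (PPP) of density $\lambda$ in $\mathbb R^2$ forms a link with a partner at distance $R$, in an independent uniform direction. We set $R=1$. The general case follows by replacing $\lambda$ with $\lambda R^2$ and dividing throughputs by $R^2$.

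Each link consists of two directed links $i$ and $\bar\imath$. Directed link $i$ has a transmitter at $x_i$, a receiver at $y_i=x_{\bar\imath}$, and an independent uniform message $W_i$. A slot contains $N\ge1$ symbols, over which the fading is constant. For a finite set of FD links, receiver $i$ observes in slot $t$

$$Y_i(t)=\sum_{j\ne\bar\imath}\|x_j-y_i\|^{-\alpha/2}G_{ij}(t)X_j(t)+Z_i(t)\in\mathbb C^N. \tag{1}$$

Here $\alpha>2$, and the $G_{ij}(t)$ and the noise entries are independent $\mathcal{CN}(0,1)$ variables. Omitting $j=\bar\imath$ models perfect self-interference cancellation. Each receiver knows all its incoming fading coefficients. In the HD network, each node has a predetermined set of symbol times at which it listens and is silent, and it observes nothing at other times.

A code over $n$ slots maps each $W_j$ to a codeword $X_j$ of energy at most $nNP$. The codewords depend neither on the fading nor on received signals. The codebooks are otherwise arbitrary and may be designed jointly from all node positions. This covers scheduling, power control and rate splitting. It also covers ALOHA, since shared randomness can be fixed at its best value. Decoders are arbitrary.

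Rates $r_i$ are in nats per symbol. The *sum capacity* is the supremum of $\sum_i r_i$ achievable with vanishing error probability. Deleting some directed links never hurts the others, because a receiver can generate the missing interference from dummy messages and fading.

We write $H$ for entropy, $h$ for differential entropy, and $G$ for the collection of fading coefficients.

## III. Upper Bound on the Sum Capacity

In this section $c$ denotes a constant that depends only on $\alpha$ and $N$ and may change from line to line. We bound the information delivered to a small cell by an increment of a potential, and then sum the increments along a path through the network.

### A. Entropy of the received signal

Fix a code and a set $\mathcal S$ of directed links, and write $W=W_{\mathcal S}$. An *array* is a finite family of antennas $m$, with gains $\phi_{mj}\ge0$, noise levels $\nu_m>0$, and outputs

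$$V_m(t)=\sum_{j\in\mathcal S}\sqrt{\phi_{mj}}\,G_{mj}(t)X_j(t)+\sqrt{\nu_m}\,Z_m(t). \tag{2}$$

The fading and noise are independent and standard, as in (1). Each antenna is assigned a tolerance $0<\eta_m\le(2N)^{-3}$ and a weight $\kappa_m=\eta_m^{-3}$. For any law $p$ of $W$, not necessarily a product law, put

$$Q_{mt}(p)=\nu_mI+\sum_{j\in\mathcal S}\phi_{mj}\operatorname{Cov}_pX_j(t),\qquad \ell_m(p)=\sum_{t=1}^n\log\det\frac{Q_{mt}(p)}{\nu_m}.$$

The function $\ell_m$ is nonnegative, continuous and concave.

Side information $U$ is always finite-valued and independent of the fading and noise, and $p_U$ denotes the conditional law of $W$ given $U$. Consider the cost

$$I(W;U)+\sum_m\kappa_m\mathbb E\,\ell_m(p_U)=H(p)+\mathbb E\,g(p_U),\qquad g=\sum_m\kappa_m\ell_m-H. \tag{3}$$

Minimizing over $U$ amounts to taking the convex envelope of the continuous function $g$ on a simplex. By Carathéodory's theorem the minimum is attained. Call $p$ *stable* if a constant $U$ is a minimizer. Every conditional law of a minimizer is stable, since otherwise the minimizer could be refined at a lower cost.

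**Lemma 1.** *If $W$ has a stable law $p$, then*

$$h(V\mid G)\ge\sum_{m,t}\big[\log\det\big(\pi eQ_{mt}(p)\big)-c\,\eta_m\big].$$

*Proof.* Write $\tau=(m,t)$ and $Q_\tau=Q_\tau(p)$. Let $\xi_\tau$ be the matrix with columns

$$\sqrt{\phi_{mj}}\,Q_\tau^{-1/2}\big(X_j(t)-\mathbb E_pX_j(t)\big),\qquad j\in\mathcal S.$$

Put $\omega_\tau=\nu_mQ_\tau^{-1}$ and $A_\tau=\omega_\tau+\xi_\tau\xi_\tau^*$, so that $\mathbb E_pA_\tau=I$. After centering and whitening, the outputs become $Y_\tau=\xi_\tau G_\tau+\omega_\tau^{1/2}Z_\tau$, where $G_\tau$ is a standard Gaussian column. We must show that

$$h(Y\mid G)\ge\sum_\tau\big(N\log(\pi e)-c\eta_\tau\big). \tag{4}$$

We omit $\tau$ when discussing a single index.

*Step 1: an exponential inequality.* Let $q\ll p$. For small $s>0$ we can write $p=sq+(1-s)p_s$ with $p_s$ a law. Stability gives $g(p)\le sg(q)+(1-s)g(p_s)$. Letting $s\downarrow0$ gives $g(q)\ge g(p)+g'(p)(q-p)$, that is,

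$$D(q\|p)\ge\sum_\tau\kappa_\tau\big[\mathbb E_q\operatorname{tr}A_\tau-N-\log\det B_\tau\big], \tag{5}$$

where $B=\omega+\mathbb E_q(\xi-\mathbb E_q\xi)(\xi-\mathbb E_q\xi)^*\preceq\mathbb E_qA$.

For a unit vector $u\in\mathbb C^N$, a row vector $\gamma$ and $s>0$, define a *test* to be the following function of $W$:

$$f_{u,\gamma,s}=\exp\Big(\kappa\Big[u^*Au-\frac{u^*\omega u+\|u^*\xi-\gamma\|^2}{s}-\log s\Big]\Big).$$

Note that $f_{u,0,1}=1$. With $\Sigma=I+(s-1)uu^*$, we have

$$\begin{aligned}\log\det B&\le\log\det\Sigma+\operatorname{tr}(\Sigma^{-1}B)-N\\&\le\log s+\mathbb E_q(\operatorname{tr}A-u^*Au)+\frac{u^*\omega u+\mathbb E_q\|u^*\xi-\gamma\|^2}{s}-N .\end{aligned}$$

Hence, for any choice of one test $f_\tau$ per index, (5) gives $D(q\|p)\ge\mathbb E_q\log\prod_\tau f_\tau$. Taking $q\propto p\prod_\tau f_\tau$ yields $\mathbb E_p\prod_\tau f_\tau\le1$. By multilinearity, if each function $\psi_\tau\ge0$ is bounded by a mixture of tests of total mass $M_\tau$, then

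$$\mathbb E_p\prod_\tau\psi_\tau\le\prod_\tau M_\tau. \tag{6}$$

*Step 2: two copies.* Let $W'$ be an independent copy of $W$, and let $Y'=\xi'G+\omega^{1/2}Z'$, with the same fading and independent noise. The density of $Y$ given $G$ is the average over $W'$ of the Gaussian density of $Y'$ given $(W',G)$. Also $\mathbb E\,Y^*A^{-1}Y=N$ at each index. Jensen's inequality therefore gives

$$h(Y\mid G)-\sum_\tau N(\log\pi+1-\eta_\tau)\ge-\log\mathbb E_{W,W'}\prod_\tau k_\tau, \tag{7}$$

where

$$k=\pi^N\int_{\mathbb C^N}\varrho(y,y)\,e^{(1-\eta)y^*A^{-1}y}\,dy$$

and $\varrho$ is the joint density of $(Y,Y')$ given $(W,W')$.

Given $(W,W')$, the difference $Y-Y'$ has covariance $\Delta=2\omega+(\xi-\xi')(\xi-\xi')^*$, and its cross-covariance with $Y$ is $J=A-\xi\xi'^*$. Conditionally on $Y=Y'$, the vector $Y$ is centered Gaussian with covariance $A-J\Delta^{-1}J^*$. Thus

$$k=\frac1{\det\Delta\,\det\big(\eta I+(1-\eta)A^{-1}J\Delta^{-1}J^*\big)}=\frac1{\det\big(\eta\Delta+(1-\eta)J^*A^{-1}J\big)}.$$

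For $M\succ0$, integrating $e^{-z^*Mz}$ in polar coordinates gives $1/\det M=\mathbb E_u(u^*Mu)^{-N}$, with $u$ uniform on the unit sphere. Put

$$a=u^*Au,\qquad b=u^*\Delta u,\qquad v=\operatorname{Re}(u^*\xi\xi'^*u)/\sqrt a .$$

By the Cauchy–Schwarz inequality, $u^*J^*A^{-1}Ju\ge|u^*Ju|^2/a\ge(\sqrt a-v)^2$. Hence

$$k\le\mathbb E_uk_u,\qquad k_u=\big(\eta b+(1-\eta)(\sqrt a-v)^2\big)^{-N}.$$

*Step 3: domination by tests.* Fix $W$ and $u$. We bound $k_u$ by a mixture of tests evaluated at $W'$, in three cases.

1. Suppose $2^{-j-1}\le b<2^{-j}$ with $j\ge3$. Then $k_u\le(2^{j+1}/\eta)^N$, while the test with $\gamma=u^*\xi$ and $s=2^{-j}$ is at least $(2^j/e)^\kappa$. Since $\kappa\ge N+1$, the mass needed for all $j\ge3$ is at most $2(16/\eta)^N(e/8)^\kappa\le c\eta$.

2. Suppose $b\ge1/8$ and $v>\eta$. Then $k_u\le(8/\eta)^N$. Take $s=1$ and $\gamma=\eta u^*\xi/\sqrt a$, so that $\|\gamma\|\le\eta$. This test equals $e^{\kappa(2\eta v-\|\gamma\|^2)}\ge e^{1/\eta}$. The mass needed is $(8/\eta)^Ne^{-1/\eta}\le c\eta$.

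3. Suppose $b\ge1/8$ and $v\le\eta$, and use the constant test. If $a\ge1-\eta$, then $k_u\le(1-\eta)^{-N}(1-2\eta)^{-2N}\le1+c\eta$. Otherwise $k_u\le(8/\eta)^N$.

Averaging over $u$ and applying (6) to $W'$, we obtain

$$\mathbb E_{W'}\prod_\tau k_\tau\le\prod_\tau\mathbb E_u\Big[1+c\eta_\tau+(8/\eta_\tau)^N\mathbf 1\{u^*A_\tau u<1-\eta_\tau\}\Big].$$

On the event $u^*Au<1-\eta$, we have $f_{u,0,1-\eta}\ge e^{\kappa(-\eta-\log(1-\eta))}\ge e^{1/(2\eta)}$. Each factor on the right is therefore bounded by a mixture of tests in $W$ of mass at most $1+c\eta_\tau$. A second use of (6) gives $\mathbb E\prod_\tau k_\tau\le\prod_\tau(1+c\eta_\tau)$. Together with (7), this proves (4). ∎

The error in Lemma 1 does not depend on the powers, the noise levels or the number of transmitters.

Now let the messages be independent, and define a potential by doubling the weights in (3):

$$F(\mathcal S)=\min_U\Big\{I(W_{\mathcal S};U)+2\sum_m\kappa_m\mathbb E\,\ell_m(p_U)\Big\}.$$

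Clearly $F(\emptyset)=0$. A constant $U$, the concavity of $\log\det$ and the power constraint give

$$F(\mathcal S)\le2nN\sum_m\kappa_m\log\Big(1+\frac P{\nu_m}\sum_{j\in\mathcal S}\phi_{mj}\Big). \tag{8}$$

Suppose other gains satisfy $\tilde\phi_{mj}\le e^{\epsilon_m}\phi_{mj}$ with $\epsilon_m\ge0$. Then $\tilde Q_{mt}\preceq e^{\epsilon_m}Q_{mt}$, so their potential satisfies

$$\tilde F(\mathcal S)\le F(\mathcal S)+2nN\sum_m\kappa_m\epsilon_m. \tag{9}$$

**Lemma 2.** *Let $\mathcal S$ be the disjoint union of $\mathcal A$ and $\mathcal B$, and let $V$ be given by (2). Then*

$$I(W_{\mathcal A};V\mid G)\le F(\mathcal S)-F(\mathcal B)+cn\sum_m\eta_m .$$

*Proof.* Let $U$ attain $F(\mathcal S)$. For each value of $(U,W_{\mathcal A})$, choose further side information that minimizes (3) for the conditional law. Let $U'$ consist of this information together with $(U,W_{\mathcal A})$. Then every $p_{U'}$ is stable.

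Put $\delta_m=\mathbb E\ell_m(p_U)-\mathbb E\ell_m(p_{U'})$, which is nonnegative by concavity. Comparing the minimizer with a constant, and using concavity again, gives

$$I(W_{\mathcal B};U'\mid U,W_{\mathcal A})\le\sum_m\kappa_m\big[\mathbb E\ell_m(p_{U,W_{\mathcal A}})-\mathbb E\ell_m(p_{U'})\big]\le\sum_m\kappa_m\delta_m .$$

By independence of the messages, $I(W_{\mathcal B};U,W_{\mathcal A})=I(W_{\mathcal S};U)-I(W_{\mathcal A};U)$. Given $U'$, the links in $\mathcal A$ contribute nothing to the covariances. Using $U'$ as a candidate for $F(\mathcal B)$ therefore yields

$$F(\mathcal B)\le F(\mathcal S)-I(W_{\mathcal A};U)+\sum_m\kappa_m\delta_m-2\sum_m\kappa_m\delta_m. \tag{10}$$

After subtracting its mean given $(U,G)$, the output $V_m(t)$ has covariance $Q_{mt}(p_U)$ given $U$. The Gaussian maximum entropy bound gives $h(V\mid U,G)\le\sum_{m,t}\mathbb E\log\det(\pi eQ_{mt}(p_U))$. Applying Lemma 1 conditionally on $U'$, we get

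$$\begin{aligned}I(W_{\mathcal A};V\mid G)&\le I(W_{\mathcal A};U)+h(V\mid U,G)-h(V\mid U',G)\\&\le I(W_{\mathcal A};U)+\sum_m\delta_m+cn\sum_m\eta_m .\end{aligned}$$

Since $\kappa_m\ge1$, the claim follows from (10). ∎

### B. Virtual antennas

Applying Lemma 2 to each receiver separately would cost a constant per link, which is too much in a dense network. We instead construct one array that simulates every receiver in a small cell. Its higher-order antennas must be almost insensitive to the position of the cell, because they will carry large weights in (9).

**Lemma 3.** *There are $\varepsilon=\varepsilon(\alpha)\le1/4$, with $1/\varepsilon$ an integer, and a countable family of antennas with the following properties. One antenna has order $0$, and $2(d+1)$ antennas have order $d$ for each $d\ge1$. An antenna $m$ of order $d$ has a noise level $\nu_m>0$, a gain $\phi_m(x)>0$ defined for $\|x\|\ge1/2$, and a coefficient $w_m(y)\in[0,1]$ defined for $y\in[0,\varepsilon]^2$, such that*

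$$\sum_mw_m(y)\phi_m(x)=\|x-y\|^{-\alpha},\qquad\sum_mw_m(y)\nu_m=1, \tag{11}$$

$$\phi_m(x)\le c2^{-d}\nu_m,\qquad \phi_m(x')\le e^{c2^{-d}}\phi_m(x)\ \text{ if }\|x-x'\|\le3. \tag{12}$$

*Proof.* Write $\|x-y\|^{-\alpha}=\|x\|^{-\alpha}(1+z)^{-\alpha/2}$, where $z=(y_1^2+y_2^2-2x\cdot y)/\|x\|^2$. For complex $y_1,y_2$ of modulus at most $1/20$, we have $|z|<1/2$. Cauchy's estimates give the expansion

$$\|x-y\|^{-\alpha}=\|x\|^{-\alpha}+\sum_{k\in\mathbb N_0^2\setminus\{0\}}a_k(x)(y/\varepsilon)^k,\qquad|a_k(x)|\le2^{\alpha/2}(20\varepsilon)^{|k|}\|x\|^{-\alpha},$$

where $|k|=k_1+k_2$.

Put $\mu_d(x)=8^{-d}(2^d+\|x\|)^{-\alpha}$. Since $2^d+\|x\|\le3\cdot2^d\|x\|$, we can choose $\varepsilon$ so small that $|a_k|\le2^{-|k|}\mu_{|k|}$ for all $k\ne0$. For each such $k$, define two antennas of order $|k|$ by

$$\phi_{k,\pm}=\mu_{|k|}\pm a_k,\qquad\nu_{k,\pm}=8^{-|k|},\qquad w_{k,\pm}(y)=\tfrac12\big(1\pm(y/\varepsilon)^k\big).$$

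The antenna of order $0$ has $w_0=1$ and

$$\phi_0=\|x\|^{-\alpha}-\sum_{k\ne0}\mu_{|k|},\qquad\nu_0=1-\sum_{k\ne0}8^{-|k|}=\frac{34}{49}.$$

Substitution gives (11). The bounds (12) follow from

$$\frac{34}{49}\le\|x\|^\alpha\phi_0(x)\le1,\qquad\Big|\frac{\phi_{k,\pm}}{\mu_{|k|}}-1\Big|\le2^{-|k|},\qquad\frac{\mu_d(x')}{\mu_d(x)}\le(1+3\cdot2^{-d})^\alpha .\qquad∎$$

### C. The bound

**Theorem 4.** *Consider $K$ directed links of unit length, placed arbitrarily with their receivers in a square of side $L\ge1$. Their FD sum capacity is at most*

$$c\,\big(L^2+\log^{12}(2+KP)\big),$$

*where $c$ depends only on $\alpha$ and $N$.*

*Proof.* Tile the plane by cells $z+[0,\varepsilon)^2$ with $z\in\varepsilon\mathbb Z^2$. Group the directed links by the residue modulo $3\mathbb Z^2$ of the corner $z$ of the receiver's cell. There are $9/\varepsilon^2$ groups, so it suffices to bound the sum rate of one group with the others deleted.

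The corners of this group can be covered by a path $z_1,\dots,z_M$ of distinct points in a translate of $3\mathbb Z^2$, with $\|z_{l+1}-z_l\|=3$ and $M\le cL^2$. Let $\mathcal A_l$ be the set of directed links whose receiver lies in the cell of $z_l$, and put $\mathcal S_l=\bigcup_{l'\ge l}\mathcal A_{l'}$. The distance from a transmitter to its own corner is within $\sqrt2\varepsilon$ of $1$. Hence every transmitter of the group is at distance at least $1/2$ from every $z_l$.

Let $V^l$ be the output (2) for the links in $\mathcal S_l$, using the antennas of Lemma 3 with gains $\phi_m(x_j-z_l)$. For $i\in\mathcal A_l$, form

$$\sum_m\sqrt{w_m(y_i-z_l)}\;V^l_m(t).$$

By (11), the noise in this sum is standard. The coefficient of $X_j(t)$ is a known $\mathcal{CN}(0,\|x_j-y_i\|^{-\alpha})$ variable, and these coefficients are independent over $j$ and $t$. The sum thus reproduces the channel of receiver $i$ with the links outside $\mathcal S_l$ deleted.

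Consequently, each $W_i$ with $i\in\mathcal A_l$ can be decoded from $(V^l,G)$. If the code has error probability $p_e$, Fano's inequality and the independence of the messages give

$$nN(1-p_e)\sum_{i\in\mathcal A_l}r_i-|\mathcal A_l|\log2\le I(W_{\mathcal A_l};V^l\mid G). \tag{13}$$

The messages are finite-valued, so the right side is the limit of the same quantity for the antennas of order at most $d_0$, as $d_0\to\infty$. We may therefore use these finite arrays, provided that our bounds do not depend on $d_0$.

Give each antenna of order $d$ the tolerance $\eta_m=(d+2N)^{-3}$. Then $\sum_m\eta_m\le c$ and $\sum_m\kappa_m2^{-d}\le c$. Let $F_l$ be the potential of the array at $z_l$. Lemma 2, followed by (9) and (12), gives

$$\begin{aligned}\sum_lI(W_{\mathcal A_l};V^l\mid G)&\le\sum_l\big[F_l(\mathcal S_l)-F_l(\mathcal S_{l+1})\big]+cnM\\&=F_1(\mathcal S_1)+\sum_{l<M}\big[F_{l+1}(\mathcal S_{l+1})-F_l(\mathcal S_{l+1})\big]+cnM\\&\le F_1(\mathcal S_1)+cnM.\end{aligned}$$

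By (8) and (12),

$$F_1(\mathcal S_1)\le cn\sum_{d\ge0}(d+1)(d+2N)^9\log(1+cKP2^{-d})\le cn\log^{12}(2+KP).$$

Sum (13) over $l$, divide by $nN$, and let $n\to\infty$ and $p_e\to0$. ∎

Some dependence on $P$ is unavoidable, since a single link has a capacity of order $\log P$. The theorem shows that this dependence is confined to a term that is negligible in a large network.

## IV. Throughput Analysis

### A. Problem statement

Let $S^{\rm FD}_L$ and $S^{\rm HD}_L$ be the sum capacities of the links whose Poisson point lies in $[0,L]^2$.

**Definition 5.** The capacities per unit area are

$$C^{\rm FD}(\lambda,P)=\lim_{L\to\infty}\frac{\mathbb ES_L^{\rm FD}}{L^2},\qquad C^{\rm HD}(\lambda,P)=\lim_{L\to\infty}\frac{\mathbb ES_L^{\rm HD}}{L^2}.$$

The interference-limited case $P=\infty$ is defined by taking the supremum of these limits over finite $P$. Following [1], the throughput gain is

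$$\mathrm{TG}(P)=\frac{\sup_\lambda C^{\rm FD}(\lambda,P)}{\sup_\lambda C^{\rm HD}(\lambda,P)}.$$

The limits exist because the expected sum capacity is a translation-invariant, monotone and subadditive function of the window. Both capacities are nondecreasing in $P$. They are also nondecreasing in $\lambda$, since extra links can stay silent. Deleting either direction of all links in an FD code leaves an HD code, so

$$C^{\rm HD}\le C^{\rm FD}\le2C^{\rm HD}. \tag{14}$$

### B. Emulation of FD by HD links

**Theorem 6.** *Fix $\lambda$ and $P<\infty$. As $\lambda'\to\infty$,*

$$C^{\rm HD}(\lambda',P)\ge C^{\rm FD}(\lambda,P)-O\big(\lambda'^{-1/(\alpha+6)}\big).$$

*The implied constant depends only on $\alpha$, $\lambda$ and $P$. In the HD scheme, each active receiver decodes and cancels one interferer before decoding its own message.*

*Proof.* We first record a continuity bound for entropy, of the kind studied in [17]. Let $B$ and $E$ be signals determined by the messages $W$ and the fading, where $E$ has average power at most $\sigma^2$. Then

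$$\big|h(B+E+Z\mid G)-h(B+Z\mid G)\big|\le3nN\sigma. \tag{15}$$

To see this, split $Z$ into independent Gaussian parts $Z_1$ and $Z_2$ with variances $1/(1+\sigma)$ and $\sigma/(1+\sigma)$. Using $h(B+Z_1\mid G)\le h(B+Z\mid G)$, we have

$$\begin{aligned}I(W;B+E+Z\mid G)&\le I(W;B+Z_1\mid G)+I(W;E+Z_2\mid G)\\&\le I(W;B+Z\mid G)+nN\log(1+\sigma)+nN\log(1+\sigma+\sigma^2).\end{aligned}$$

Exchanging the roles of $B$ and $B+E$ completes the proof of (15).

*Matching the links.* Take independent FD and HD networks of densities $\lambda$ and $\lambda'$. Put $\zeta=\lambda'^{-1/4}$ and $\rho=\zeta^{2/(\alpha+6)}$, with $\lambda'$ so large that $4\zeta\le\rho\le1/2$. Call an FD link *good* if both of the following hold:

1. Each of its two nodes $y$ satisfies $\sum_{x\ne y}\|x-y\|^{-\alpha}\le\rho^{-\alpha}$, where the sum is over all FD nodes.
2. At least two HD links have their Poisson point within $\zeta/2$ of its Poisson point, and their direction within angle $\zeta/2$ of its direction.

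The typical link fails to be good with probability $O(\rho^2)$. Indeed, by Slivnyak's theorem the nodes of the other links form a union of two PPPs of density $\lambda$. One of them lies within $\rho$ of $y$ with probability $O(\rho^2)$. Those farther away contribute $O(\rho^{2-\alpha})$ to the sum in expectation, and the partner contributes $1$. Markov's inequality therefore handles condition 1. The count in condition 2 is Poisson with mean $\lambda'\zeta^3/8=\lambda'^{1/4}/8$, so that condition fails with probability $o(\rho^2)$.

Nodes of good links are at least $\rho$ apart, so no HD link qualifies for two good links. For each good link, select two qualifying HD links and use one for each direction. Every transmitter and receiver is thereby moved by at most $\zeta$. All other HD links stay silent.

*Transferring the code.* Take any FD code for the window $[0,L]^2$ and delete the links that are not good. Put $\iota_i=I(W_i;Y_i\mid G)/(nN)$ in the remaining FD network. By Fano's inequality, $\iota_i\ge r_i-o(1)$ along any reliable sequence of codes.

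Let each selected HD transmitter send the corresponding codeword. Receiver $i$ then observes

$$Y_i'=\sqrt\Gamma\,G_{i\bar\imath}X_{\bar\imath}+\tilde Y_i,\qquad\Gamma\ge(2\zeta)^{-\alpha},$$

where $\tilde Y_i$ is (1) with each distance changed by at most $2\zeta$.

Couple $\tilde Y_i$ and $Y_i$ through the same fading and noise. Each amplitude changes by a relative amount $O(\zeta/\rho)$. By condition 1, $\tilde Y_i-Y_i$ has average power at most $\sigma^2$, with $\sigma=O(\zeta\rho^{-1-\alpha/2})=O(\rho^2)$. Applying (15) with and without the desired signal gives

$$I(W_i;Y_i'\mid W_{\bar\imath},G)=I(W_i;\tilde Y_i\mid G)\ge nN\big(\iota_i-O(\rho^2)\big). \tag{16}$$

The signal $\tilde Y_i$ is independent of $W_{\bar\imath}$ and $G_{i\bar\imath}$, and has power $O(\rho^{-\alpha})$. Divide $Y_i'$ by $\sqrt\Gamma$ and add independent standard noise $Z'$. Data processing and the maximum entropy bound give

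$$\begin{aligned}I(W_{\bar\imath};Y_i'\mid G)&\ge h(G_{i\bar\imath}X_{\bar\imath}+Z'\mid G)-h(\Gamma^{-1/2}\tilde Y_i+Z')\\&\ge I(W_{\bar\imath};G_{i\bar\imath}X_{\bar\imath}+Z'\mid G)-nN\,O\big((\zeta/\rho)^\alpha\big)\\&\ge nN\big(\iota_{\bar\imath}-O(\rho^2)\big).\end{aligned}\tag{17}$$

The last step holds because $G_{i\bar\imath}X_{\bar\imath}+Z'$ has the law of the channel of link $\bar\imath$ without interference.

Now regard a block of $n$ slots as one use of a memoryless channel whose inputs are the messages $W_j$. Give the transmitters independent random outer codes with uniform symbols. By the standard successive decoding argument [18], the bounds (17) and (16) allow receiver $i$ to decode the outer codeword of $\bar\imath$, cancel it, and decode its own. All the rates $(\iota_i-O(\rho^2))^+$ are achieved simultaneously.

Each deleted directed link had rate at most $\log(1+P)$. The selected HD links have their Poisson points in a square of side $L+1$. Taking expectations,

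$$\mathbb ES^{\rm HD}_{L+1}(\lambda')\ge\mathbb ES_L^{\rm FD}(\lambda)-O(\rho^2)L^2 .$$

Since $\rho^2=\lambda'^{-1/(\alpha+6)}$, the theorem follows. ∎

### C. Comparison of FD with HD

We now restore the link distance $R$, with $P$ the mean SNR at that distance.

**Theorem 7.** *For every $\alpha>2$, $N\ge1$ and $P\in(0,\infty]$, there is a number $C^*(P)$ such that*

$$\lim_{\lambda\to\infty}C^{\rm FD}(\lambda,P)=\lim_{\lambda\to\infty}C^{\rm HD}(\lambda,P)=C^*(P),\qquad0<C^*(P)\le\frac{c(\alpha,N)}{R^2}.$$

*Hence $\mathrm{TG}(P)=1$, and $C^{\rm FD}(\lambda,P)/C^{\rm HD}(\lambda,P)\to1$ as $\lambda\to\infty$.*

*Proof.* Take $R=1$. The number $K$ of directed links in the window is twice a Poisson variable of mean $\lambda L^2$. For finite $P$, it follows that $\mathbb E\log^{12}(2+KP)=o(L^2)$. Theorem 4 then gives $C^{\rm FD}(\lambda,P)\le c(\alpha,N)$ for all $\lambda$ and $P$, including $P=\infty$. By monotonicity, both limits exist and equal the suprema over $\lambda$.

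For finite $P$, Theorem 6 gives $\sup_{\lambda'}C^{\rm HD}(\lambda',P)\ge C^{\rm FD}(\lambda,P)$ for every $\lambda$. Together with (14), this shows that the suprema agree. Taking the supremum over $P$ covers $P=\infty$.

Finally, use each link in one direction with a Gaussian codebook, and treat interference as noise. This gives

$$C^{\rm HD}(\lambda,P)\ge\lambda\,\mathbb E\log(1+\mathrm{SINR})>0, \tag{18}$$

where SINR is the signal-to-interference-plus-noise ratio of the typical link. ∎

The theorem also covers imperfect cancellation, modeled as in [1] by extra noise proportional to a node's own transmit power. An ideal FD receiver can add this noise itself, and an imperfect FD radio can fall back to HD. The capacity therefore lies between $C^{\rm HD}$ and $C^{\rm FD}$, and the gain is again $1$.

**Corollary 8.** *Let $\delta=2/\alpha$, and let*

$$T^{\rm HD}_{\max}=\frac{\sin(\pi\delta)\log2}{e\pi^2\delta R^2}$$

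*be the maximal HD ALOHA throughput at signal-to-interference threshold $1$. Then*

$$T^{\rm HD}_{\max}\le C^*(\infty)\le c(\alpha,N)\,T^{\rm HD}_{\max}.$$

*Proof.* Without noise, the typical HD link exceeds threshold $1$ with probability $\exp(-\lambda\pi^2\delta R^2/\sin(\pi\delta))$ [1]. Letting $P\to\infty$ in (18) and optimizing over $\lambda$ gives the lower bound. The upper bound follows from Theorem 7. ∎

The FD gain found in [1] thus reflects an asymmetry between the two networks compared there. An FD receiver removes one very strong interferer, its own transmitter, while an HD receiver removes none. Once HD receivers may do the same and the density is optimized, the gain disappears.

## V. Conclusion

We determined the FD throughput gain of a Poisson network over all single-hop schemes without feedback or fading knowledge at the transmitters. At optimized density the gain is exactly $1$. The common capacity of the two networks stays bounded as the power and density grow, and it is within a constant factor of the ALOHA throughput.

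The result concerns the sum throughput in the dense limit. At a fixed density FD can still help, and we have not bounded how fast the ratio of the two capacities at equal density approaches $1$. The constant in Theorem 4 is large, and the value of $C^*(P)$ remains open. The emulation uses the unbounded growth of the power-law gain at short range. The converse uses Rayleigh fading and the absence of fading knowledge at the transmitters; with such knowledge, interference alignment makes the capacity unbounded. Relaying and feedback lie outside the model. Within it, FD hardware can do no more for the sum throughput than a sufficient density of HD links.
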